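\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}

\title[Large area or a Cantor set]{A short proof of the Stevens--Sun dichotomy for minimal hypersurfaces of large area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Stevens and Sun: in a closed Riemannian manifold of dimension between $3$ and $7$, either connected closed embedded minimal hypersurfaces have unbounded area, or the non-monotonic ones form a Cantor set. We cut the manifold once, along a maximal disjoint family of stable hypersurfaces of area below a threshold, and study the widths of one resulting piece. The proof needs no description of the space of stable minimal cycles and no level set flow, and it treats one-sided and two-sided hypersurfaces together.
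\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^{n+1},g)$ be a closed connected Riemannian manifold with $3\le n+1\le 7$. By a minimal hypersurface we always mean a smooth, closed and embedded one. Song \cite{So} proved that $M$ contains infinitely many of them, as Yau had conjectured. One may ask whether $M$ also contains connected ones of arbitrarily large area. Stevens and Sun \cite{StS} showed that it does, unless its stable minimal hypersurfaces are arranged in a very particular way. This paper gives a shorter proof of their result, whose first form is as follows.

\begin{theorem}[Stevens--Sun]\label{thm:main}
At least one of the following holds:
\begin{itemize}
\item $M$ contains connected minimal hypersurfaces of arbitrarily large area;
\item $M$ contains uncountably many connected stable minimal hypersurfaces, whose areas are uniformly bounded and take infinitely many values.
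\end{itemize}
\end{theorem}

For analytic metrics the first alternative always holds.

\begin{theorem}[Stevens--Sun]\label{thm:analytic}
If $(M,g)$ is real analytic, then it contains connected minimal hypersurfaces of arbitrarily large area.
\end{theorem}

Both statements come from a more precise one, which uses a notion from \cite{StS}.

\begin{definition}\label{def:monotonic}
A connected minimal hypersurface $\Gamma$ is \emph{monotonic} if it is the leaf $\Gamma_0$ of a smooth foliation $\{\Gamma_t\}_{|t|\le\delta}$ of a tubular neighborhood such that
\begin{itemize}
\item the mean curvature of each leaf vanishes either identically or nowhere, and
\item $\area(\Gamma_t)$ is weakly monotone on $[-\delta,0]$ and on $[0,\delta]$.
\end{itemize}
Otherwise $\Gamma$ is \emph{non-monotonic}. If $\Gamma$ is one-sided, we apply this definition in the double cover of a tubular neighborhood.
\end{definition}

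Let $\cN$ be the set of non-monotonic minimal hypersurfaces, with the Hausdorff metric. By Lemma \ref{lem:criterion}, its members are stable, and they are accumulating in the sense of \cite{StS}. When areas are bounded, convergence in $\cN$ is smooth, except that a one-sided limit may be covered twice (Lemma \ref{lem:compact}).

\begin{theorem}[Stevens--Sun]\label{thm:full}
Either $M$ contains connected minimal hypersurfaces of arbitrarily large area, or $\cN$ is homeomorphic to the Cantor set.
\end{theorem}

\subsection*{Min-max theory}
Marques and Neves \cite{MN1} proved Yau's conjecture for manifolds in which any two minimal hypersurfaces meet. They combined the Almgren--Pitts theory \cite{Pi,SS} with the sublinear growth of the widths, due to Gromov \cite{Gr} and Guth \cite{Gu}, and a Lusternik--Schnirelmann argument. Song \cite{So} settled the general case by cutting $M$ along stable hypersurfaces and attaching cylindrical ends to one piece. For bumpy metrics the widths are realized with multiplicity one. This is due to Zhou \cite{Zh}, and Li \cite{Li1} extended it to cylindrical ends. We quote these general results, and we use no result of \cite{StS}.

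\subsection*{Large area minimal hypersurfaces}
Chodosh and Mantoulidis \cite{ChM} found connected minimal hypersurfaces of arbitrarily large area in bumpy metrics, and Li \cite{Li1} showed that their index can be taken large as well. For arbitrary metrics the closest work is \cite{StS}. The proof there considers weakly Frankel manifolds, weak cores and spindles in turn, and then adapts each case to one-sided hypersurfaces. In the first case it determines the topology of the space of stable minimal cycles, in order to apply the category theory of Aiex \cite{Ai}.

\subsection*{Outline of proof}
Suppose that areas are bounded. Call a stable hypersurface a \emph{foot} if the nearby leaves on one side have strictly larger area. A \emph{core} is, roughly, a piece of $M$ all of whose interior feet lie in a collar of the boundary along which area is monotone. Allowing feet in the collar lets this one notion replace the three cases of \cite{StS}.

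\subsubsection*{There is no core}
The large widths of a core lie in finitely many arithmetic progressions. If the core has boundary, this contradicts their linear growth. If it is closed, then many consecutive widths are equal, and we obtain a minimal hypersurface through many prescribed small balls. A suitable choice of the balls gives a contradiction, with no need to study the topology of the critical set.

\subsubsection*{Cutting produces a core}
Suppose that all stable hypersurfaces are monotonic. We take a foot of almost maximal area $b$ and cut along a maximal disjoint family of stable hypersurfaces of area at most $b$ which contains it. The piece next to the foot is a core. The same argument applies inside thin slabs, and this makes $\cN$ perfect.

\subsubsection*{Sources of the ideas}
From \cite{StS} we take the idea of looking at feet of largest area, the crossing property in Lemma \ref{lem:compact}, the conformal perturbation of a monotone neighborhood, and the use of slabs. Minimizing in the homology class of a boundary component and the arithmetic argument are Song's \cite{So}. Cutting first along the stable hypersurfaces of small area appears, for bumpy metrics, in \cite{Li1}. Bisecting balls and counting widths go back to \cite{Gr,Gu,MN1}. What we add is the notion of a core with a collar, the single maximal cut, and the use of prescribed balls in place of the category computation.

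\subsection*{Organization of the paper}
Section \ref{S:prelim} collects the tools. Section \ref{S:core} shows that there is no core. Section \ref{S:cut} carries out the cutting and proves the three theorems. The appendix recalls the construction of the local foliation.

\section{Preliminaries}\label{S:prelim}

\subsection{Minimal hypersurfaces}
Let $\Gamma$ be a connected minimal hypersurface. A \emph{side} of $\Gamma$ is a component of its unit normal bundle, that is, a boundary component created by cutting $M$ along $\Gamma$. We write $a(\Gamma)$ for the area of a side. It equals $\area(\Gamma)$ if $\Gamma$ is two-sided, and $2\area(\Gamma)$ otherwise. We call $\Gamma$ \emph{stable} if the Jacobi operator $L$ is nonnegative on a side; for one-sided $\Gamma$ this is stronger than the usual notion. Let $\cS$ be the set of connected stable minimal hypersurfaces, with the Hausdorff metric.

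The mean curvature of the leaves $\Gamma_t$ of a foliation is signed so that it is positive when area increases with $t$. If it is nonnegative on all leaves, then a connected minimal hypersurface contained in the foliated set is a leaf. This is the strong maximum principle, applied where $t$ is largest.

The next lemma is standard; compare \cite{BBN,So}. It is proved in Appendix \ref{S:app}.

\begin{lemma}\label{lem:leaves}
Each $\Gamma\in\cS$ has a neighborhood foliated by graphs $\Gamma_t$, $|t|\le\delta$, of constant mean curvature, with $\Gamma_0=\Gamma$. Every constant mean curvature graph that is sufficiently $C^{2,\alpha}$-close to $\Gamma$ is a leaf. If $\Gamma$ is one-sided, this holds in the double cover of a tubular neighborhood, and the deck transformation exchanges $\Gamma_t$ and $\Gamma_{-t}$.
\end{lemma}

We call the $\Gamma_t$ the \emph{leaves of $\Gamma$}, and write $A(t)$ and $H(t)$ for their area and mean curvature. Thus $A(0)=a(\Gamma)$, and $A'$ has the sign of $H$. When discussing one side of $\Gamma$, we take it to be $t>0$. If $H(t)=0$, then the normal speed $\rho>0$ of the foliation satisfies $L\rho=H'(t)$ on $\Gamma_t$, so $\Gamma_t$ is stable if $H'(t)\ge0$. Near a stable leaf, its own foliation agrees with that of $\Gamma$, by the uniqueness in the lemma.

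\begin{lemma}\label{lem:criterion}
A connected minimal hypersurface is non-monotonic if and only if it is stable and, on some side, $H$ takes both signs arbitrarily close to $t=0$.
\end{lemma}

\begin{proof}
If $\Gamma$ is unstable, the graphs of small multiples of the first eigenfunction show that it is monotonic. If $\Gamma$ is stable and $H$ has one weak sign on each side, its leaves show the same. Conversely, let $\Gamma$ be stable and take a foliation as in Definition \ref{def:monotonic}. On each side its mean curvature has one weak sign. Comparing $\Gamma_t$ with the last or the first leaf of this foliation that it meets, we see that $H(t)$ has the same weak sign for small $t$ on that side.
\end{proof}

From now on, except in the proof of Theorem \ref{thm:analytic}, we assume that
\begin{equation}\label{eq:bound}
\text{every connected minimal hypersurface in $M$ has area at most $\Lambda$.}
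\end{equation}

\begin{lemma}\label{lem:compact}
The space $\cS$ is compact. If $\Sigma_j\to\Gamma$ in $\cS$, then $\Sigma_j$ is a leaf of $\Gamma$ for large $j$; in particular, $a$ is continuous on $\cS$. Moreover, for each $\Gamma\in\cS$ and all small $\delta$, the following \emph{crossing property} holds: a member of $\cS$ that meets one of the leaves $\Gamma_t$, $|t|\le\delta$, and misses another is itself a leaf.
\end{lemma}

\begin{proof}
By \eqref{eq:bound} and the curvature estimates of \cite{SS}, any sequence in $\cS$ has a subsequence $\Sigma_j$ that converges smoothly, with finite multiplicity, to a connected minimal hypersurface $\Gamma$. Since $\Sigma_j$ is connected and embedded, a side of $\Sigma_j$ is a graph over a side of $\Gamma$. Hence $\Gamma$ is stable, and $\Sigma_j$ is a leaf for large $j$.

If the crossing property fails for every $\delta$, there are $\Sigma_j\in\cS$, none of them a leaf, such that $\Sigma_j$ meets $\Gamma_{s_j}$ and misses $\Gamma_{t_j}$, where $s_j,t_j\to0$. A subsequential limit $\Sigma$ meets $\Gamma$, and $\Sigma\ne\Gamma$ by the first part. By the strong maximum principle, $\Sigma$ contains a short arc joining the two local sides of $\Gamma$. For large $j$, a nearby arc in $\Sigma_j$ meets $\Gamma_{t_j}$, which is a contradiction.
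\end{proof}

From now on $\delta$ is always small enough for the crossing property to hold.

\begin{definition}
A \emph{foot} is a hypersurface $\Gamma\in\cS$ that has a \emph{rising side}, meaning a side on which $A(t)>A(0)$ for all small $t>0$.
\end{definition}

\begin{remark}\label{rem:foot}
If $H(r)>0$, then the last zero of $H$ before $r$ is a foot. On a rising side there are arbitrarily small $r>0$ with $H(r)>0$. So either other feet accumulate at $\Gamma$ from that side, or $H(t)>0$ for all small $t>0$.
\end{remark}

We also use the following standard facts about area minimization. Let $Y^{n+1}$ be compact and connected with minimal boundary, and let $S$ be a component of $\partial Y$. The mod $2$ cycles homologous to $S$ are the cycles $S+\partial\Omega$, where $\Omega\subset Y$ has finite perimeter. The sets $\Omega$ that minimize $\area(S+\partial\Omega)$ form a nonempty compact subset of $L^1$. Each minimizing cycle is a smooth stable minimal hypersurface, and each of its components is either a component of $\partial Y$ or a two-sided hypersurface in $\Int Y$. This follows from the regularity theory \cite{Si} and the maximum principle \cite{SW,Wh2}, and is used in the same way in \cite{So,Li1}.

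\subsection{Min-max theory}
Let $\cZ$ be the space of mod $2$ boundaries $\partial\Omega$, where $\Omega\subset M$ has finite perimeter. The map $\Omega\mapsto\partial\Omega$ is a double cover, classified by the generator $\lambda$ of $H^1(\cZ;\Z_2)$; see \cite[Section 5]{MN2}. A \emph{$p$-sweepout} is an $\mathbf F$-continuous map $\Phi$ from a finite cubical complex to $\cZ$ with $\Phi^*\lambda^p\ne0$. The \emph{width} $\omega_p(M)$ is the infimum, over all $p$-sweepouts, of their maximal mass. It is nondecreasing in $p$.

\begin{theorem}[{\cite{Gr,Gu}, \cite[Theorems 5.1 and 8.1]{MN1}}]\label{thm:growth}
The ratio $\omega_p(M)/p^{1/(n+1)}$ lies between two positive constants.
\end{theorem}

\begin{theorem}[{\cite{Pi,SS}, \cite[Corollary 3.2]{Li2}}]\label{thm:AP}
Let $\Phi_i$ be $p$-sweepouts whose maximal masses tend to $\omega_p(M)$. Along a subsequence, some cycles $\Phi_i(x_i)$ converge as varifolds to a minimal hypersurface with positive integer multiplicities and total mass $\omega_p(M)$.
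\end{theorem}

In \cite{Li2} (see also \cite[Section 2.1]{Li3}) the domains are cubical complexes in $[0,1]^{2p+1}$. This is no restriction. One restricts $\Phi_i$ to the $p$-skeleton, embeds that in the cube, and composes with a retraction from a cubical neighborhood.

Now let $W$ be compact and connected with nonempty boundary. Attach the product end $\partial W\times[0,\infty)$. Song \cite{So} defines $\omega_p(W)$ as the limit of the $p$-widths of a compact exhaustion of the resulting manifold. With or without boundary, a $C^0$-small change of the metric changes $\omega_p$ by a factor close to $1$, uniformly in $p$.

\begin{theorem}[{\cite[Theorem 9]{So}}]\label{thm:cyl}
Suppose that $\partial W$ is nonempty, minimal and strictly stable, and let $B$ be the largest area of its components. Then
\begin{equation}\label{eq:cyl}
\omega_{p+1}(W)-\omega_p(W)\ge B\quad\text{for all }p,\qquad \lim_{p\to\infty}\omega_p(W)/p=B .
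\end{equation}
\end{theorem}

A metric is \emph{bumpy} if no closed immersed minimal hypersurface has a nontrivial Jacobi field. Bumpy metrics are $C^\infty$-dense \cite{Wh1}.

\begin{theorem}[{\cite[Theorem A]{Zh}, \cite[Theorem 5]{Li1}; see also \cite[Section 1.1]{SZ}}]\label{thm:one}
Let $W$ be a compact connected domain in a closed bumpy manifold of dimension between $3$ and $7$. Suppose that $\partial W$ is empty, or minimal and strictly stable. Then $\omega_p(W)$ is the area of a two-sided minimal hypersurface in $\Int W$, possibly disconnected, of index at most $p$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 2.3 and A.6]{Sh}}]\label{thm:sharp}
Let $g_i\to g$ smoothly on a closed manifold of dimension between $3$ and $7$. A sequence of two-sided $g_i$-minimal hypersurfaces with bounded area and index subconverges, as varifolds and in Hausdorff distance, to $\sum m_j\Gamma_j$, where the $\Gamma_j$ are disjoint, connected and $g$-minimal. The convergence is smooth and graphical away from finitely many points. If $m_j\ge2$, then $\Gamma_j$ is stable. If $\Gamma_j$ is one-sided, then $m_j$ is even.
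\end{theorem}

We recall the reasons for the last two assertions. If $m_j\ge2$, the normalized distance between two sheets gives a positive Jacobi field on a side of $\Gamma_j$, away from a finite set, and a finite set has zero capacity. If $\Gamma_j$ were one-sided and $m_j$ odd, the middle sheet would be one-sided.

\section{Core manifolds}\label{S:core}

A \emph{region} $W$ is the metric completion of a component of the complement in $M$ of finitely many disjoint minimal hypersurfaces. We allow $W=M$. The interior of $W$ is an open subset of $M$, and its boundary components are sides of minimal hypersurfaces. Let $B$ be the largest area of a boundary component, with $B=0$ if $W=M$.

A \emph{collar} of $W$ is a neighborhood $C\cong\partial W\times[0,1)$ of the boundary whose leaves $\partial W\times\{t\}$ have nonnegative mean curvature. We require its parametrization to extend to a smooth immersion of $\partial W\times[0,1]$. If $W=M$, then $C$ is empty.

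\begin{definition}
A region $W$ with a collar $C$ is a \emph{core} if
\begin{itemize}
\item[(C1)] every foot in $\Int W$ is contained in $C$, and
\item[(C2)] every $\Sigma\in\cS$ contained in $\Int W$ has $a(\Sigma)>B$.
\end{itemize}
\end{definition}

The aim of this section is to show that \eqref{eq:bound} excludes cores.

\subsection{Minimal hypersurfaces outside the collar}

\begin{lemma}\label{lem:widths}
Let $W$ be a region with a collar $C$. For each $p$ there are disjoint connected minimal hypersurfaces $\Gamma_1,\dots,\Gamma_l\subset\Int W$, none contained in $C$, and positive integers $k_j$ with
\[
\omega_p(W)=\sum_j k_j\,a(\Gamma_j).
\]
If $\Gamma_j$ is not stable, then it is two-sided and $k_j=1$. If $\partial W\neq\emptyset$, then \eqref{eq:cyl} holds.
\end{lemma}

\begin{proof}
Take a smooth function $\psi$ with $\psi'(0)=0$, $\psi''(0)>0$, $\psi'>0$ on $(0,1)$, and $\psi=0$ on $[1,\infty)$. Let $f=\psi(t)$ on $C$ and $f=0$ elsewhere. For $s>0$, the leaves of $C$ have mean curvature
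\[
e^{-sf}\bigl(H+ns\,\psi'(t)|\nabla t|\bigr)
\]
in the metric $e^{2sf}g$. This vanishes at $t=0$, has positive $t$-derivative there, and is positive for $0<t<1$. In particular $\partial W$ is minimal and strictly stable.

Extend $g$ and $f$ to a closed manifold containing $W$, and perturb $e^{2f/i}g$ to a bumpy metric $g_i$. A strictly stable hypersurface persists under small perturbations. So, after pulling back by a diffeomorphism near the identity, we may assume that $\partial W$ is minimal and strictly stable for $g_i$. If the perturbations are small enough, then $g_i\to g$, and the leaves with $0<t\le1-1/i$ have positive mean curvature for $g_i$. Hence no $g_i$-minimal hypersurface lies in $\{0<t\le 1-1/i\}$.

Apply Theorem \ref{thm:one} to $g_i$ and pass to the limit by Theorem \ref{thm:sharp}. No component of the limit is contained in $C$. In particular, none is a component of $\partial W$, so all lie in $\Int W$ by the maximum principle. The remaining claims follow from Theorems \ref{thm:sharp} and \ref{thm:cyl}, since $\omega_p(W,g_i)/\omega_p(W,g)\to1$ uniformly in $p$.
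\end{proof}

\begin{lemma}\label{lem:frankel}
Let $W$ be a core, and let $\Gamma_1,\Gamma_2\subset\Int W$ be disjoint connected minimal hypersurfaces, neither contained in $C$. Then both are stable and $a(\Gamma_1)=a(\Gamma_2)$.
\end{lemma}

\begin{proof}
Cut $W$ along $\Gamma_1$ and $\Gamma_2$. Some piece $Y$ has in its boundary a side $S_1$ of $\Gamma_1$ and a side $S_2$ of $\Gamma_2$. Among the sets $\Omega\subset Y$ that minimize the area of $T=S_1+\partial\Omega$, choose one of largest volume. We claim that $\Omega=Y$.

If $\Omega=\emptyset$, then $T=S_1$. Moving $S_1$ into $Y$ through its leaves enlarges $\Omega$, and so strictly increases area. Thus $\Gamma_1$ is a foot, contrary to (C1).

If $\emptyset\ne\Omega\ne Y$, then $T$ has a component $T_0$ in $\Int Y$. Moving $T_0$ away from $\Omega$ shows in the same way that it is a foot. By (C1) it lies in $C$, so it is a leaf of $C$ by the maximum principle. Consider the part of $C$ between $T_0$ and a component $S_0$ of $\partial W$. It misses $\Gamma_1$ and $\Gamma_2$, because these are connected, miss $T_0$, and are not contained in $C$. So $T+T_0+S_0$ is homologous to $T$ in $Y$. By (C2) it has smaller area, which is a contradiction.

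Hence $T=\partial Y\setminus S_1$, which contains $S_2$. It follows that $\Gamma_2$ is stable and $a(\Gamma_2)\le\area(T)\le a(\Gamma_1)$. Now exchange $\Gamma_1$ and $\Gamma_2$.
\end{proof}

\subsection{A Lusternik--Schnirelmann argument}

\begin{lemma}\label{lem:LS}
Suppose that $\omega_p(M)=\omega_{p+k}(M)$, and let $D_1,\dots,D_k$ be small closed geodesic balls. Then some minimal hypersurface of area at most $\omega_p(M)$, possibly disconnected, meets every $D_j$.
\end{lemma}

\begin{proof}
The function $v_j(\partial\Omega)=|\vol(\Omega\cap D_j)-\frac12\vol(D_j)|$ is well defined and continuous on $\cZ$. Over $\{v_j>0\}$ the double cover has a section, given by the set that contains most of $D_j$. So $\lambda$ vanishes there.

Take $(p+k)$-sweepouts $\Phi_i:X_i\to\cZ$ whose maximal masses tend to $\omega_p(M)$. Let $Z_i$ be the union of the cells, in a fine subdivision of $X_i$, that contain a common zero of all the functions $v_j\circ\Phi_i$. Then $X_i$ is covered by the interior of $Z_i$ and $k$ open sets on which $\Phi_i^*\lambda=0$. Since $\Phi_i^*\lambda^{p+k}\neq0$, the restriction $\Phi_i|_{Z_i}$ is a $p$-sweepout.

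If the subdivision is fine enough, then $v_j\circ\Phi_i\le\frac14\vol(D_j)$ on $Z_i$. By the relative isoperimetric inequality, every cycle in $\Phi_i(Z_i)$ has mass at least $\eta$ in each $D_j$, with $\eta>0$ independent of $i$. Apply Theorem \ref{thm:AP} to the maps $\Phi_i|_{Z_i}$ and take the support of the limit.
\end{proof}

\subsection{Nonexistence of cores}

\begin{proposition}\label{prop:nocore}
Under assumption \eqref{eq:bound}, there is no core.
\end{proposition}

\begin{proof}
Let $W$ be a core and write $\omega_p=\omega_p(W)$. The set
\[
\cA=\{a(\Sigma):\Sigma\in\cS,\ \Sigma\subset\Int W,\ \Sigma\not\subset C\}
\]
is finite. Indeed, by Lemma \ref{lem:compact} every infinite subset of $\cS$ contains two disjoint members, and Lemma \ref{lem:frankel} applies to them.

For large $p$ we have $\omega_p>\Lambda$, so Lemma \ref{lem:widths} cannot give a single unstable hypersurface. By Lemma \ref{lem:frankel}, the hypersurfaces it gives are then all stable, with the same value of $a$. Thus there is $p_0$ such that
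\begin{equation}\label{eq:E}
\omega_p\in E:=\bigcup_{a\in\cA}a\Z\qquad\text{for all }p\ge p_0 .
\end{equation}

\smallskip
\noindent\textbf{Case 1: $\partial W\ne\emptyset$.}
By (C2) we can choose $\varepsilon>0$ with $B+3\varepsilon<\min\cA$. Consider the real numbers $x$ that are within $\varepsilon$ of $a\Z$ for all $a\in\cA$ at once. They form a set with bounded gaps, by the uniform recurrence of a linear flow on a torus. For each such $x$, the interval $(x+\varepsilon,x+B+2\varepsilon)$ misses $E$. So there is $\ell$ such that every interval of length $\ell$ contains an open interval of length $B+\varepsilon$ that misses $E$.

Each step $\omega_{q+1}-\omega_q$ is at least $B$, and it is at least $B+m\varepsilon$ if it passes over $m$ disjoint intervals of this kind. Therefore
\[
\omega_p\ge pB+\varepsilon\,\omega_p/\ell-O(1).
\]
Dividing by $p$ and using \eqref{eq:cyl}, we get $B\ge B+\varepsilon B/\ell$, which is false.

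\smallskip
\noindent\textbf{Case 2: $W=M$.}
By Lemma \ref{lem:compact}, each point of $M$ lies on only finitely many members of $\cS$. So we can choose inductively a dense sequence $x_1,x_2,\dots$ in $M$ such that no member of $\cS$ contains two of its points.

By \eqref{eq:E} and Theorem \ref{thm:growth}, the widths $\omega_{p_0},\dots,\omega_P$ take $O(P^{1/(n+1)})$ values. Hence $\omega_p=\omega_{p+k}$ for some $p\le P$ and some $k\ge cP^{n/(n+1)}$, with $c>0$ independent of $P$. Since $n\ge2$, both $k$ and $k/\omega_p$ tend to infinity with $P$.

As $\cS$ is compact, there are balls $D_1,\dots,D_k$ about $x_1,\dots,x_k$, of radius less than $1/k$, such that no member of $\cS$ meets two of them. Lemma \ref{lem:LS} gives a minimal hypersurface $\Gamma$ of area at most $\omega_p$ that meets them all. By the monotonicity formula, an $\varepsilon$-dense minimal hypersurface has area at least a constant times $1/\varepsilon$. So for large $P$ we have $\area(\Gamma)>\Lambda$, and $\Gamma$ is disconnected. By Lemma \ref{lem:frankel}, all its components are stable, so there are at least $k$ of them. Each has area at least $\frac12\min\cA$. This contradicts $k/\omega_p\to\infty$.
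\end{proof}

\section{Cutting along stable hypersurfaces}\label{S:cut}

\subsection{Finding a core}
A \emph{slab} is the union of the leaves $\Gamma_t$, $t_1\le t\le t_2$, of some $\Gamma\in\cS$, where $0<t_1<t_2$ are zeros of $H$ such that $H>0$ just after $t_1$ and $H<0$ just before $t_2$. Its two boundary leaves are feet, rising into the slab.

\begin{proposition}\label{prop:cut}
Assume \eqref{eq:bound}, and let $N$ be either $M$ or a slab. Then $\Int N$ contains a non-monotonic minimal hypersurface. Moreover, $a$ takes infinitely many values on the feet contained in $N$.
\end{proposition}

\begin{proof}
Let $\cF$ be the set of feet contained in $N$. It is nonempty, since otherwise $N=M$ would be a core. Put $a^*=\sup_{\cF}a$. Suppose, for a contradiction, that $a^*$ is attained or that every stable hypersurface in $\Int N$ is monotonic. We construct a core, contrary to Proposition \ref{prop:nocore}.

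\smallskip
\noindent\textbf{Step 1: The threshold.}
We choose a foot $\Sigma_0\in\cF$ and put $b=a(\Sigma_0)$. If $a^*$ is attained, we take $b=a^*$.

Suppose that $a^*$ is not attained. Call a side of $\Gamma\in\cS$ a \emph{summit} if a sequence in $\cF$ with $a\to a^*$ converges to $\Gamma$ from that side. Then $a(\Gamma)=a^*$, so $\Gamma$ is not a foot and lies in $\Int N$. Since $\Gamma$ is monotonic, on that side $A(t)$ is nonincreasing, and less than $a^*$ for small $t>0$. If summits accumulated on a side of some member of $\cS$, that side would itself be a summit, and the nearby leaves would have area less than $a^*$. So there are only finitely many summits.

For each summit fix a \emph{ramp} $\{\Gamma_t\}_{0\le t\le\delta}$ in $\Int N$ on which $A$ is nonincreasing and whose bottom leaf $\Gamma_\delta$ is a foot. By compactness, we can choose $\Sigma_0$ with $b$ so close to $a^*$ that:
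\begin{itemize}
\item every foot in $\cF$ with $a>b$ is a leaf of a ramp, and
\item the bottoms of the ramps and the components of $\partial N$ have area at most $b$.
\end{itemize}
Both statements also hold when $a^*$ is attained, with no ramps.

\smallskip
\noindent\textbf{Step 2: The region.}
Let $\cL$ be a maximal family of pairwise disjoint members of $\cS$ that lie in $N$ and have $a\le b$, with $\Sigma_0\in\cL$. By the maximum principle, $\cL$ contains the components of $\partial N$. By the crossing property, a limit of members of $\cL$ is disjoint from or equal to each member, so $\cL$ is compact. For the same reason, a member of $\cL$ that enters the foliated neighborhood of another member is a leaf of it.

In particular, $\bigcup\cL$ does not meet the nearby leaves on a rising side $S_0$ of $\Sigma_0$ in $N$, since these have area greater than $b$. Let $W$ be the metric completion of the component of $N\setminus\bigcup\cL$ on this side. Finitely many of the foliated neighborhoods cover $\bigcup\cL$, and in each of them $W$ has at most two boundary leaves. So $W$ is a region, with $B=b$. By the maximality of $\cL$,
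\begin{equation}\label{eq:above}
a(\Sigma)>b\quad\text{for every $\Sigma\in\cS$ contained in $\Int W$.}
\end{equation}
This is (C2).

Every component $S\ne S_0$ of $\partial W$ is also a rising side. Indeed, a least area cycle homologous to $S$ in $W$ has area at most $b$, so by \eqref{eq:above} it has no interior component. It is therefore $S$ or $\partial W\setminus S$. The latter contains $S_0$, so its area is at least $b\ge\area(S)$. Thus $S$ has least area, and the nearby leaves, being interior, do not.

\smallskip
\noindent\textbf{Step 3: The collar.}
Consider a ramp $\{\Gamma_t\}$ that has a stable leaf $\Sigma$ in $\Int W$. The members of $\cL$ miss $\Sigma$, so by the crossing property each of them is a leaf of the ramp or is disjoint from it. Hence $\Gamma_\delta\in\cL$, by maximality. Let $\tau$ be the least parameter with $\Gamma_\tau\in\cL$; it is positive because $a(\Gamma)>b$. The leaves with $t\ge\tau$ have area at most $b$, so every stable leaf of the ramp in $\Int W$, in particular $\Sigma$, has $t<\tau$. It follows that all leaves with $0\le t<\tau$ lie in $\Int W$. The leaves with $0<t\le\tau$, taken in reverse order, form a collar of one component of $\partial W$. Its frontier in $W$ is $\Gamma$.

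Let $\Gamma'$ be the frontier of a second such collar. It lies in $\Int W$, so it misses $\Gamma_\tau$. By the crossing property it is disjoint from the first ramp or is a leaf of it, and in the latter case $\Gamma'=\Gamma$ because $a(\Gamma')=a^*$. So neither collar meets the frontier of the other. Being connected, the two are disjoint or equal.

By \eqref{eq:above} and Step 1, every foot in $\Int W$ lies in one of these collars. Thus no such feet accumulate at the remaining components of $\partial W$. By Remark \ref{rem:foot}, each of those components has a short collar with $H\ge0$, disjoint from the others. Together these form a collar $C$ of $W$ that satisfies (C1). So $W$ is a core.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Assume \eqref{eq:bound}. By Proposition \ref{prop:cut} with $N=M$, the set $\cN$ is nonempty. By Lemma \ref{lem:criterion}, it is contained in $\cS$.

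Near any $\Gamma\in\cS$, the members of $\cN$ are leaves $\Gamma_t$ such that $H(t)=0$ and $H$ takes both signs arbitrarily close to $t$. If such parameters accumulate at $0$, then $\Gamma\in\cN$ by Lemma \ref{lem:criterion}. So $\cN$ is closed in $\cS$, and hence compact. These parameters cannot fill an interval, since $H$ would vanish identically on it. So $\cN$ is totally disconnected.

Let $\Gamma\in\cN$ and $\varepsilon>0$. On one side of $\Gamma$ there are $0<r_0<r_1<r_2<r_3<\varepsilon$ at which $H$ has the signs $-,+,-,+$. The last zero of $H$ before $r_1$ and the first zero after $r_2$ bound a slab. By Proposition \ref{prop:cut}, this slab contains a member of $\cN$. These members differ from $\Gamma$ and converge to it as $\varepsilon\to0$. So $\cN$ is perfect. By Brouwer's theorem \cite{Br}, it is homeomorphic to the Cantor set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
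If \eqref{eq:bound} holds, then $\cS$ contains the uncountable set $\cN$. The areas of the members of $\cS$ are at most $\Lambda$, and they take infinitely many values by Proposition \ref{prop:cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
For an analytic metric, the map $F$ in Appendix \ref{S:app} is analytic, and hence so is $H(t)$. Thus $H$ has one weak sign on each side of $t=0$. By Lemma \ref{lem:criterion}, $\cN$ is empty, and Theorem \ref{thm:full} applies.
\end{proof}

\appendix

\section{The local foliation}\label{S:app}

\begin{proof}[Proof of Lemma \ref{lem:leaves}]
We work on a side of $\Gamma$. Let $\phi>0$ be the first eigenfunction of $L$, with eigenvalue $\mu\ge0$. Let $\mathcal H(u)$ be the mean curvature of the normal graph of $u$, and define, near the origin,
\[
F:C^{2,\alpha}\times\R\to C^{\alpha}\times\R,\qquad F(u,c)=\Bigl(\mathcal H(u)-c,\ \int u\phi\Bigr).
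\]
Its differential $(v,c)\mapsto(Lv-c,\int v\phi)$ is Fredholm of index zero. If $Lv=c$, then $c\int\phi=\mu\int v\phi$. So an element of the kernel has $c=0$, $Lv=0$ and $v\perp\phi$. Since $\mu\ge0$, this forces $v=0$. Hence $F$ is a local diffeomorphism.

Put $(u_t,H(t))=F^{-1}(0,t)$. The graphs $\Gamma_t$ of the functions $u_t$ are exactly the small graphs of constant mean curvature. The function $v=\partial_tu_t|_{t=0}$ satisfies $\int v\phi=1$ and $Lv=\mu/\int\phi$. If $\mu=0$, it is a positive multiple of $\phi$. If $\mu>0$, it is positive by the maximum principle. So the $\Gamma_t$ form a foliation for small $t$.

If $\Gamma$ is one-sided, with deck transformation $\sigma$, then $\phi\circ\sigma=\phi$. Uniqueness then gives $u_{-t}=-u_t\circ\sigma$.
\end{proof}

\end{document}
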